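\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ff}{\mathbf f}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\St}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Short proofs for a chemotaxis--fluid system]{Short proofs of global existence and boundary aggregation for a planar chemotaxis--fluid system}
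\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Keller--Segel system models the aggregation of cells. Gong and He coupled it to the Navier--Stokes equations through the friction that the cells exert on the fluid. Kong, Lai and Wei studied the coupled system in a bounded planar domain with Navier slip conditions. They showed that solutions of subcritical mass are global, and that there are steady states concentrating at a boundary point.

We give short, self-contained proofs of both theorems. For the first, the dissipation of the free energy bounds the drift in $L^4$ of space-time, and one Volterra inequality then bounds the solution for all time. For the second, the fluid is necessarily at rest, and the density solves an integral equation whose linearization is triangular in spherical harmonics. The construction needs no gluing, no energy expansion and no smallness of the coupling constant.
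\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded domain with smooth boundary. We study the system
\begin{equation}\label{sys}
\begin{cases}
n_t+\uu\cdot\nb n=\Delta n-\nb\cdot(n\nb c),&x\in\Om,\ t>0,\\
\iota c_t=\Delta c-c+n,&x\in\Om,\ t>0,\\
\uu_t+\uu\cdot\nb\uu+\nb P=\Delta\uu+\e_0n\nb c,\quad\nb\cdot\uu=0,&x\in\Om,\ t>0,\\
\pd_{\bn}n=\pd_{\bn}c=0,\quad\uu\cdot\bn=0,\quad(\St\uu\,\bn)\cdot\bt=0,&x\in\pd\Om,\ t>0,\\
(n,c,\uu)(\cdot,0)=(n_0,c_0,\uu_0),&x\in\Om.
\end{cases}
\end{equation}
The unknowns are the cell density $n$, the chemical concentration $c$, the fluid velocity $\uu$ and the pressure $P$. We write $\bn$ for the outer unit normal, $\bt=\bn^\perp$ for the unit tangent and $\St\uu=\frac12(\nb\uu+\nb\uu^\top)$ for the strain. The constants satisfy $\e_0>0$ and $\iota\ge0$. When $\iota=0$, no initial value is prescribed for $c$.

Without the fluid, \eqref{sys} is the minimal Keller--Segel model. Nagai, Senba and Yoshida \cite{NSY} proved that its solutions are global and bounded if the mass $M=\int_\Om n_0$ is less than
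\[
M_0=\begin{cases}8\pi,&\text{if $\Om$ is a disk and the data are radial},\\4\pi,&\text{otherwise}.\end{cases}
\]
For \eqref{sys}, radial means that the triple $(n_0,c_0,\uu_0)$ is invariant under rotations. Gong and He \cite{GH} introduced the coupling through $n\nb c$ and proved global existence in $\R^2$ for $M<8\pi$. Lai, Wei and Zhou \cite{LWZ} included $M=8\pi$, and Wang, Wei and Zhang \cite{WWZ} treated general forces by rearrangement. These three papers concern an elliptic signal equation and have no boundary. In bounded domains, Du, Wang and Zhang \cite{DWZ} obtained the threshold $4\pi$ for a buoyancy-driven fluid with no-slip conditions; see also \cite{Zh} for a related boundedness result.

The steady states of the fluid-free model are given by $n=\lambda e^c$ with $\lambda>0$, where
\begin{equation}\label{scalar}
-\Delta c+c=\lambda e^c\ \text{ in }\Om,\qquad\pd_{\bn}c=0\ \text{ on }\pd\Om.
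\end{equation}
Del Pino and Wei \cite{dPW} constructed solutions of \eqref{scalar} with interior and boundary spots by the localized energy method. Ahmedou, Bartsch and Hu \cite{ABH} carried out such a construction on surfaces.

Kong, Lai and Wei \cite{KLW} proved two main results on \eqref{sys}: global existence for $M<M_0$, and the existence of boundary spots for small $\e_0$. They use an $L^p$ theory of the Stokes operator, which they develop for the purpose, and an inner--outer gluing scheme for $n$ and $\uu$. Our aim is to prove these two results by simpler means. Both proofs start from the free energy of \cite{GH,KLW},
\[
\mathcal J=\int_\Om\Big(n\log n-nc+\frac{c^2+|\nb c|^2}2+\frac{|\uu|^2}{2\e_0}\Big)dx .
\]

\begin{lemma}\label{energy}
Every smooth solution of \eqref{sys} with $n>0$ satisfies
\[
-\frac{d\mathcal J}{dt}=\cD:=\int_\Om\Big(n|\nb(\log n-c)|^2+\iota c_t^2+\frac2{\e_0}|\St\uu|^2\Big)dx .
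\]
\end{lemma}

\begin{proof}
The first equation reads $n_t=\dv(n\nb(\log n-c)-n\uu)$, so the mass is conserved and
\[
\frac{d\mathcal J}{dt}=\int_\Om n_t(\log n-c)+\int_\Om c_t(c-\Delta c-n)+\frac1{\e_0}\int_\Om\uu\cdot\uu_t .
\]
The first term is $-\int n|\nb(\log n-c)|^2-\int n\uu\cdot\nb c$, and the second is $-\iota\int c_t^2$. Since $\Delta\uu=2\dv\St\uu$, the third is $-\frac2{\e_0}\int|\St\uu|^2+\int n\uu\cdot\nb c$.
\end{proof}

A steady state with $n>0$ has $\cD=0$. Hence $n=\lambda e^c$, and $\uu$ is a rigid motion tangent to $\pd\Om$. Thus $\uu=0$ unless $\Om$ is a disk or an annulus. Conversely, $n=\lambda e^c$ gives $n\nb c=\nb n$. Therefore each solution of \eqref{scalar} yields the steady state
\begin{equation}\label{lift}
(n,c,\uu,P)=(\lambda e^c,\ c,\ 0,\ \e_0\lambda e^c).
\end{equation}

We now state the two theorems. Put
\begin{equation}\label{DA}
D(A)=\{\uu\in H^2(\Om):\dv\uu=0\text{ in }\Om,\ \ \uu\cdot\bn=(\St\uu\,\bn)\cdot\bt=0\text{ on }\pd\Om\}.
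\end{equation}

\begin{theorem}\label{global}
Let $(n_0,c_0,\uu_0)\in C^0(\overline\Om)\times W^{1,\infty}(\Om)\times D(A)$, with $n_0,c_0\ge0$ and $0<M<M_0$. Then \eqref{sys} has a global classical solution. It is smooth on $\overline\Om\times(0,\infty)$, and $n$, $c$, $\uu$ are continuous and bounded on $\overline\Om\times[0,\infty)$.
\end{theorem}

Let $G$ be the Neumann Green function of $1-\Delta$. For $\xi\in\pd\Om$ put
\[
H(x,\xi)=G(x,\xi)+\tfrac1\pi\log|x-\xi|,\qquad R(\xi)=H(\xi,\xi).
\]

\begin{theorem}\label{spot}
Let $\e_0>0$, and let $\xi_0$ be a nondegenerate critical point of $R$ on $\pd\Om$. For every small $\e>0$ there are a point $\xi_\e\in\pd\Om$ and a smooth steady state $(n_\e,c_\e,\uu_\e)$ of \eqref{sys} such that, as $\e\to0$, we have $\xi_\e\to\xi_0$ and
\begin{align}
n_\e(x)&=\e^{-2}W(y)\Big(1+O\big(|x-\xi_\e|+\e|\log\e|^{3/2}\big)\Big),\label{mainn}\\
c_\e(x)&=\Gamma(y)-4\log\e+H^\e(x)+o(1),\label{mainc}
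\end{align}
uniformly in $\Om$. Here
\[
y=\frac{x-\xi_\e}\e,\qquad W=e^\Gamma=\frac{8\mu^2}{(\mu^2+|y|^2)^2},\qquad\log8\mu^2=4\pi R(\xi_\e),
\]
and $H^\e$ solves
\begin{equation}\label{He}
-\Delta H^\e+H^\e=-(\Gamma-4\log\e)\ \text{ in }\Om,\qquad\pd_{\bn}H^\e=-\pd_{\bn}\Gamma\ \text{ on }\pd\Om.
\end{equation}
Moreover $\uu_\e=0$, $\int_\Om n_\e\to4\pi$ and $n_\e=(1+o(1))\e^2e^{c_\e}$.
\end{theorem}

\begin{remark}
The statements compare with those of \cite{KLW} as follows.
\begin{itemize}
\item Theorem \ref{global} is \cite[Theorem 1.3]{KLW}, together with the bound on $\uu$ conjectured at the end of Section 3 there. Theorem \ref{spot} is \cite[Theorem 1.5]{KLW} without the smallness of $\e_0$. Its proof is unchanged if $\mu$ is defined by $R(\xi_0)$ instead of $R(\xi_\e)$.
\item In \cite{KLW} the remainder $n_\e-\e^{-2}W$ is written as $o(1)$, and is estimated by $C\e^{\alpha-2}(1+|y|)^{-2-\sigma}$ for some $\alpha,\sigma\in(0,1)$. Formula \eqref{mainn} gives this bound for all such $\alpha,\sigma$. It also shows that the remainder is $o(1)$ in $L^p$ for $p<2$, and uniformly away from $\xi_0$. In general it cannot be $o(1)$ in $L^\infty(\Om)$; see Remark \ref{sharp}.
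\item The equation for $H^\e$ is printed in \cite{KLW} without the constant $4\log\e$. That constant is needed for \eqref{mainc} to be compatible with $\int c_\e=\int n_\e$.
\end{itemize}
\end{remark}

The simplifications, and the earlier ideas behind them, are the following.
\begin{itemize}
\item For Theorem \ref{global}, we bound the entropy as in \cite{NSY} and the Fisher information as in \cite{BDP}. A related bound by the dissipation is central in \cite{DWZ}. We then apply a Serrin-type argument, based on fractional integration in time as in \cite{FJR}, to all unknowns at once. This single step replaces the $L^2$ and $L^p$ energy estimates, the Moser iteration and the vorticity energy estimate of \cite{KLW}. The Stokes semigroup is needed only in $L^2$, where the spectral theorem applies.
\item Formula \eqref{lift} removes the fluid from Theorem \ref{spot}. The same cancellation is familiar for the Nernst--Planck--Navier--Stokes system \cite{CI}. What remains is the problem of \cite{dPW}, whose results we do not use. There the linearized operator is inverted by barrier and contradiction arguments, with a loss of $|\log\e|$. The correction is then differentiated with respect to the location, and the energy is expanded.
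\item We avoid these three steps. We take the density as the unknown, prescribe the width of the spot and leave $\lambda$ free. The only operator to invert is then explicit and independent of $\e$. The location comes from a Pohozaev-type identity, obtained by the symmetrization used in \cite{SS}. The use of conformal maps and integral equations for the Liouville equation goes back to Weston \cite{We}, and the passage to the sphere is classical in conformal geometry \cite{CY}.
\end{itemize}

Section \ref{s:stokes} contains the Stokes estimates we need, and Section \ref{s:global} proves Theorem \ref{global}. Sections \ref{s:ansatz}--\ref{s:fixed} are independent of these two and prove Theorem \ref{spot}. Local existence is proved in the appendix.

We write $\|\cdot\|_p$ for the $L^p(\Om)$ norm, and $(1-\Delta)^{-1}$ for the Neumann resolvent. The notation $f\lesssim g$ means $f\le Cg$, with $C$ independent of time and of the width and location of the spot. Sobolev embeddings and the $L^p$ theory of scalar elliptic problems are used freely.

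\section{Regularity for the Stokes System}\label{s:stokes}

Let $L^2_\sigma$ be the space of divergence-free $L^2$ fields with $\uu\cdot\bn=0$, and let $V=L^2_\sigma\cap H^1$. By Korn's inequality $\|\uu\|_{H^1}\lesssim\|\St\uu\|_2+\|\uu\|_2$, the form $2\int\St\uu:\St\vv$ on $V$ is closed. It defines a self-adjoint operator $A\ge0$ in $L^2_\sigma$, with form domain $V$. The next lemma uses the boundary condition for the vorticity, as in \cite{CMR}.

\begin{lemma}\label{stokes}
Let $1<p\le2$, $k\ge0$ and $\ff\in W^{k,p}$. Suppose that $\uu\in V$ satisfies $2\int\St\uu:\St\vv=\int\ff\cdot\vv$ for all $\vv\in V$. Then
\[
\|\uu\|_{W^{k+2,p}}\lesssim\|\ff\|_{W^{k,p}}+\|\uu\|_{H^1}.
\]
Moreover $-\Delta\uu+\nb P=\ff$ for some $P$, and $(\St\uu\,\bn)\cdot\bt=0$ on $\pd\Om$.
\end{lemma}

\begin{proof}
Let $\omega=\curl\uu$, and let $\kappa$ be the curvature, so that $\pd_{\bt}\bn=\kappa\bt$. Take $\vv=\nb^\perp\varphi$, with $\varphi$ smooth and zero on $\pd\Om$. Then $2\St\uu:\St\vv=\omega\Delta\varphi+2\dv(\uu\cdot\nb\vv)$. Both fields are tangent, so $(\uu\cdot\nb\vv)\cdot\bn=-\kappa\,\uu\cdot\vv$ on $\pd\Om$. Hence
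\[
\int_\Om\omega\Delta\varphi-\int_{\pd\Om}2\kappa(\uu\cdot\bt)\pd_{\bn}\varphi=\int_\Om\ff\cdot\nb^\perp\varphi .
\]
The same identity holds for the $W^{1,p}$ solution of
\[
-\Delta\tilde\omega=\curl\ff\ \text{ in }\Om,\qquad\tilde\omega=2\kappa\,\uu\cdot\bt\ \text{ on }\pd\Om.
\]
Since $\Delta\varphi$ is an arbitrary smooth function, $\omega=\tilde\omega$. Also $\uu=\nb^\perp\Psi$, where $\Delta\Psi=\omega$ and $\Psi$ is locally constant on $\pd\Om$. These two Dirichlet problems give, successively for $i=0,\dots,k$,
\[
\|\uu\|_{W^{i+2,p}}\lesssim\|\omega\|_{W^{i+1,p}}+\|\uu\|_p\lesssim\|\ff\|_{W^{i,p}}+\|\uu\|_{W^{i+1,p}} .
\]
Now integrate by parts in the weak formulation. Compactly supported $\vv$ give $P$ by de Rham's theorem, and general $\vv$ give the boundary condition.
\end{proof}

In particular the domain of $A$ is \eqref{DA}. By interpolation, $D((1+A)^\alpha)\subset H^{2\alpha}$ for $0\le\alpha\le1$. Since $H^{1/2}\subset L^4$, each $\ff\in L^{4/3}$ defines a bounded functional $\mathbb P\ff$ on $D((1+A)^{1/4})$. The spectral theorem therefore gives
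\begin{equation}\label{stokessg}
\|e^{-tA}\mathbb P\ff\|_{H^{2\alpha}}\lesssim t^{-\alpha-1/4}\|\ff\|_{4/3},\qquad0<t\le2,\quad0\le\alpha\le1 .
\end{equation}

\section{Global Existence below the Critical Mass}\label{s:global}

\subsection{Semigroup estimates and local existence}
The Neumann heat semigroup is strongly continuous on $C^0(\overline\Om)$. It is analytic on $L^p$ and on $W^{1,p}$ for $1<p<\infty$; see \cite{Am}. By \cite[Lemma 1.3]{Wi}, on bounded time intervals
\begin{equation}\label{heat}
\|\nb e^{t\Delta}f\|_q\lesssim t^{-\frac12-\frac1p+\frac1q}\|f\|_p,\qquad1\le p\le q\le\infty .
\end{equation}
By duality, $e^{t\Delta}\dv$ obeys the same bound. For $U=(n,c,\uu)$ set
\begin{gather*}
X=L^{12}\times W^{1,4}\times V,\qquad Y=L^3\times L^4\times L^{4/3},\\
E(t)=\diag\big(e^{t\Delta},e^{t(\Delta-1)/\iota},e^{-tA}\big),\qquad\mathcal B=\diag(\dv,1,\mathbb P),\\
F(U)=\big(-n(\uu+\nb c),\ n/\iota,\ \e_0n\nb c-\uu\cdot\nb\uu\big).
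\end{gather*}
If $\iota=0$, delete the second components and put $c=(1-\Delta)^{-1}n$, so that $\|c\|_{W^{1,4}}\lesssim\|n\|_{12}$. The integral form of \eqref{sys} is
\begin{equation}\label{mild}
U(t)=E(t-t_0)U(t_0)+\int_{t_0}^tE(t-s)\mathcal BF(U(s))\,ds .
\end{equation}
From \eqref{heat}, and from \eqref{stokessg} with $\alpha=\frac12$ and $\alpha=\frac7{12}$, we get for $0<t\le2$
\begin{equation}\label{smooth}
\|E(t)\|_{X\to X}\lesssim1,\qquad\|E(t)\mathcal B\|_{Y\to X}\lesssim t^{-3/4},\qquad\|E(t)\mathcal B\|_{Y\to L^\infty}\lesssim t^{-5/6}.
\end{equation}
By H\"older's inequality, $F:X\to Y$ is a continuous polynomial of degree two, and
\begin{equation}\label{tame}
\|F(U)\|_Y\lesssim\Lambda\Theta\lesssim\Theta^2,\qquad\text{where }\ \Lambda:=1+\|\uu\|_4+\|\nb c\|_4,\quad\Theta:=1+\|U\|_X .
\end{equation}

\begin{lemma}\label{local}
For the data of Theorem \ref{global}, equation \eqref{mild} has a unique maximal solution $U\in C([0,T);X)$, and $T=\infty$ if $\Theta$ is bounded. This solution is continuous on $\overline\Om\times[0,T)$. On $\overline\Om\times(0,T)$ it is a smooth solution of \eqref{sys} with $n>0$ and $c\ge0$.
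\end{lemma}

The proof is in Appendix \ref{s:local}. By uniqueness, radial data give a radial solution. Integrating the first two equations gives $\|n\|_1=M$ and $\|c\|_1\lesssim1$.

\subsection{Global existence}
We use the Moser--Trudinger inequality \cite{CY,NSY}. It states that, for $0<M_1<M_0$,
\begin{equation}\label{MT}
\log\int_\Om e^{|w|}\le\frac1{2M_1}\|\nb w\|_2^2+C(1+\|w\|_1),\qquad w\in H^1(\Om),
\end{equation}
where $C=C(\Om,M_1)$, and $w$ must be radial if $M_0=8\pi$. Fix $t_1\in(0,T)$.

\begin{lemma}\label{apriori}
We have $\int_{t_1}^T\cD\,dt<\infty$, and $\Lambda^4+\Theta\lesssim1+\cD$ on $[t_1,T)$.
\end{lemma}

\begin{proof}
Choose $\theta>1$ with $M_1:=\theta^2M<M_0$. Jensen's inequality for the measure $n\,dx/M$, followed by \eqref{MT}, gives
\[
\theta\int nc-\int n\log n\le M\log\Big(\frac1M\int e^{\theta c}\Big)\le\frac12\|\nb c\|_2^2+C .
\]
Hence
\[
\mathcal J\ge\Big(1-\frac1\theta\Big)\Big(\int n\log n+\frac12\|c\|_{H^1}^2\Big)+\frac{\|\uu\|_2^2}{2\e_0}-C .
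\]
Since $n\log n\ge-1/e$, Lemma \ref{energy} shows that $\cD$ is integrable on $(t_1,T)$ and that
\begin{equation}\label{entropy}
\int n|\log n|+\|c\|_{H^1}+\|\uu\|_2\lesssim1 .
\end{equation}

Let $I=\int|\nb n|^2/n$. Expanding the square in $\cD$ and using the equation for $c$, we find
\[
I\le\cD+2\int\nb n\cdot\nb c=\cD+2\int n(n-c-\iota c_t)\le(1+\iota)\cD+3\|n\|_2^2 .
\]
For $k>1$, apply the embedding $W^{1,1}\subset L^2$ to $(n-k)_+$. With \eqref{entropy} this gives
\[
\|n\|_2^2\le C_k+C\Big(\int_{\{n>k\}}|\nb n|\Big)^2\le C_k+CI\int_{\{n>k\}}n\le C_k+\frac{CI}{\log k}.
\]
Taking $k$ large, we conclude that $I+\|n\|_2^2\lesssim1+\cD$. Now $\|n\|_{12}\lesssim\|\sqrt n\|_{H^1}^2\le M+I$ and $\|c\|_{H^2}\lesssim\|n-\iota c_t\|_2$. Together with Korn's inequality, this yields
\[
\|n\|_{12}+\|c\|_{H^2}^2+\|\uu\|_{H^1}^2\lesssim1+\cD,
\]
which bounds $\Theta$. To bound $\Lambda^4$, apply Ladyzhenskaya's inequality $\|f\|_4^4\lesssim\|f\|_2^2\|f\|_{H^1}^2$ to $\uu$ and $\nb c$, and use \eqref{entropy}.
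\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $J=[t_0,t]\subset[t_1,T)$ have length at most $1$. By \eqref{mild}--\eqref{tame},
\begin{equation}\label{volterra}
\Theta(t')\lesssim\Theta(t_0)+\int_{t_0}^{t'}(t'-s)^{-3/4}\Lambda(s)\Theta(s)\,ds,\qquad t'\in J .
\end{equation}
By the Hardy--Littlewood--Sobolev inequality, convolution with $|s|^{-3/4}$ maps $L^3(\R)$ to $L^{12}(\R)$. Therefore
\[
\|\Theta\|_{L^{12}(J)}\le C_1\Theta(t_0)+C_1\|\Lambda\|_{L^4(J)}\|\Theta\|_{L^{12}(J)} .
\]
By Lemma \ref{apriori} and the absolute continuity of $\int\cD$, we can fix $0<\sigma<\min(1,T-t_1)$ such that $C_1\|\Lambda\|_{L^4(J)}\le\frac12$ whenever $|J|\le\sigma$.

Let $t\in(t_1+\sigma,T)$. By the same lemma, $\Theta(t_0)\le C/\sigma$ for some $t_0\in(t-\sigma,t)$. For this choice $\|\Theta\|_{L^{12}(J)}\lesssim1$, and so $\|\Lambda\Theta\|_{L^6(J)}\lesssim1$. Since $s^{-3/4}\in L^{6/5}(0,1)$, inequality \eqref{volterra} gives $\Theta(t)\lesssim1$. On $[0,t_1+\sigma]$ the function $\Theta$ is continuous. Thus $\Theta$ is bounded, and $T=\infty$.

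Finally, $E(1)$ maps $X$ into $L^\infty$. So \eqref{mild} with $t_0=t-1$ and the last estimate in \eqref{smooth} bound $\|U(t)\|_\infty$ for $t\ge1$.
\end{proof}

\section{The Ansatz and Its Error}\label{s:ansatz}

\subsection{Flattening the boundary}
Identify $\R^2$ with $\mathbb C$. Let $\R^2_+$ be the upper half-plane and $B_r^+=B_r(0)\cap\R^2_+$. Choose a small, smooth, closed Jordan domain $Q\subset\R^2\setminus\Om$ whose boundary shares with $\pd\Om$ an arc around $\xi_0$. Map the complement of $Q$ in the Riemann sphere conformally onto $\R^2_+$, sending $\xi_0$ to $0$ and a point of $\pd Q\setminus\overline\Om$ to $\infty$. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Po}, this map extends to a diffeomorphism of the closures in the sphere. Its inverse restricts to a conformal diffeomorphism
\[
\Phi:\overline D\to\overline\Om,\qquad\Phi(0)=\xi_0,
\]
where $D\subset\R^2_+$ is smooth and bounded, and $B_{3r}^+\subset D$ for some $r>0$. Define
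\[
j=\log|\Phi'|^2,\qquad N(z,z')=-\frac1{2\pi}\log\big(|z-z'|\,|z-\overline{z'}|\big),\qquad h(z,z')=G(\Phi(z),\Phi(z'))-N(z,z').
\]
The kernels $N$ and $h$ are symmetric. From now on $s\in[-r,r]$ is a point of the flat boundary. The definition of $R$ gives
\begin{equation}\label{robin}
R(\Phi(s))=h(s,s)+\frac{j(s)}{2\pi}.
\end{equation}

\begin{lemma}\label{green}
The kernel $h$ maps $L^2(D)$ boundedly into $C^0(\overline D)$, so $\sup_z\|h(z,\cdot)\|_{L^2(D)}<\infty$. It is of class $C^1$ on $\overline{B_{2r}^+}\times\overline{B_{2r}^+}$, and
\begin{equation}\label{lip}
|h(z,z')-h(s,s)|\lesssim|z-s|+|z'-s|,\qquad z\in D,\ z'\in B_{2r}^+ .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $G$ and $N$ both map $L^2$ into $H^2$. For $z'\in B_{2r}^+$, conformal invariance shows that $h=h(\cdot,z')$ solves
\[
-\Delta h+e^jh=-e^jN(\cdot,z')\ \text{ in }D,\qquad\pd_{\bn}h=-\pd_{\bn}N(\cdot,z')\ \text{ on }\pd D .
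\]
The boundary datum vanishes on $(-3r,3r)$. So the data extend continuously to $z'\in\overline{B_{2r}^+}$, with values in $L^4(D)\times C^1(\pd D)$. Hence $z'\mapsto h(\cdot,z')$ is continuous into $W^{2,4}(D)\subset C^1(\overline D)$. The other two claims follow from this and the symmetry of $h$.
\end{proof}

\subsection{The integral equation}
Let $\rho_0(y)=8(1+|y|^2)^{-2}$, which has mass $4\pi$ on $\R^2_+$. Let $\cH=L^2(\R^2_+,\rho_0\,dy)$, with norm $\|\cdot\|$. For $g\in\cH$ set
\[
Kg(y)=\int_{\R^2_+}N(y,y')g(y')\rho_0(y')\,dy' .
\]
This is the logarithmic potential of the even extension of $g\rho_0$. We have
\begin{equation}\label{K}
|Kg(y)|\lesssim\|g\|\log(2+|y|),\qquad K1=-2\log(1+|y|^2)=\log(\rho_0/8).
\end{equation}
The bound follows from the Cauchy--Schwarz inequality. The two sides of the identity have the same Laplacian, and both equal $-4\log|y|+o(1)$ at infinity.

For small $\delta>0$ write $z=s+\delta y$ and $z'=s+\delta y'$. Let $\chi$ be the indicator function of $D_{s,\delta}=(D-s)/\delta$. Our ansatz is
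\begin{equation}\label{ansatz}
\delta^2e^{j(z)}n(\Phi(z))=\rho(y):=(1+g(y))\rho_0(y),\qquad c=(1-\Delta)^{-1}n,
\end{equation}
where $g\in\cH$ equals $-1$ outside $D_{s,\delta}$. Thus $n\,dx=\rho\,dy$. With $m=\int_\Om n$, Green's representation becomes
\begin{equation}\label{c}
c(\Phi(z))=\int_{D_{s,\delta}}\big(N(y,y')+h(z,z')\big)\rho(y')\,dy'-\frac m\pi\log\delta .
\end{equation}
For any $g\in\cH$ and $y\in D_{s,\delta}$, define the error term
\[
\cE[g](y)=j(z)-j(s)+\int_{D_{s,\delta}}\big(h(z,z')-h(s,s)\big)(1+g(y'))\rho_0(y')\,dy' .
\]
We shall find $v=(g,a,b)\in\cH\times\R^2$ such that
\begin{equation}\label{eq}
1+g=\chi\,e^{\psi_v+\cE[g]}\ \text{ in }\R^2_+,\qquad\text{where }\ \psi_v:=Kg+a+bZ_1,\quad Z_1:=\frac{2y_1}{1+|y|^2}.
\end{equation}
By \eqref{K}--\eqref{c}, a solution of \eqref{eq} satisfies
\begin{equation}\label{almost}
(\log n-c)(\Phi(z))=\log\lambda+bZ_1(y),\qquad\log\lambda:=a+\log\frac8{\delta^2}-j(s)+m\Big(\frac{\log\delta}\pi-h(s,s)\Big).
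\end{equation}
So it gives a solution of \eqref{scalar} as soon as $b=0$. Put
\[
\eta=\delta|\log\delta|^{1/2},\qquad\beta(y)=\eta+\min(1,\delta|y|).
\]
Direct integration gives $\|\beta\|\lesssim\eta$.

\begin{lemma}\label{error}
If $\|g\|,\|\tilde g\|\le1$, then $|\cE[g]|\lesssim\beta$ and $|\cE[g]-\cE[\tilde g]|\lesssim\beta\|g-\tilde g\|$ on $D_{s,\delta}$.
\end{lemma}

\begin{proof}
On $D_{s,\delta}$ we have $|j(z)-j(s)|\lesssim\delta|y|\lesssim\beta(y)$. By the Cauchy--Schwarz inequality, it remains to show that
\[
\int_{D_{s,\delta}}|h(z,z')-h(s,s)|^2\rho_0(y')\,dy'\lesssim\beta(y)^2 .
\]
By \eqref{lip}, the region $|y'|<r/\delta$ contributes $O(\beta(y)^2+\|\beta\|^2)$. Elsewhere $\rho_0(y')\,dy'\lesssim\delta^2dz'$, so the $L^2$ bound of Lemma \ref{green} gives $O(\delta^2)$.
\end{proof}

\section{Linear Theory}\label{s:linear}

By stereographic projection, $\frac12\rho_0|dy|^2$ is the metric of the unit sphere. Hence $\cH$ is the orthogonal sum of the spaces $\cH_\ell$, $\ell\ge0$, of spherical harmonics of degree $\ell$ that are even in $y_2$. The space $\cH_0$ consists of the constants, and $\cH_1$ is spanned by $Z_1$ and $Z_0=(1-|y|^2)/(1+|y|^2)$. We fix the center and the width of the spot by requiring $g\perp\cH_1$.

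\begin{lemma}\label{linear}
The map $Lv=g-\psi_v=g-Kg-a-bZ_1$ is an isomorphism from $\cH_1^\perp\times\R^2$ onto $\cH$.
\end{lemma}

\begin{proof}
By \eqref{K}, $K$ is bounded on $\cH$. Let $\varphi\in\cH_\ell$ with $\ell\ge1$, so that $-\Delta\varphi=\frac{\ell(\ell+1)}2\rho_0\varphi$. The even extension of $K\varphi-\frac2{\ell(\ell+1)}\varphi$ is harmonic in $\R^2$ and grows at most logarithmically. It is therefore constant. Moreover $K1=2\log\frac{1+Z_0}2$ and $Z_0\perp1$, so
\[
\langle K1,Z_0\rangle=2\langle\log(1+Z_0),Z_0\rangle>0 .
\]
Write $g=g_0+g_\perp$, with $g_0$ constant and $g_\perp\in\bigoplus_{\ell\ge2}\cH_\ell$. The equation $Lv=f$ is triangular. Its $Z_0$ component is $-g_0\langle K1,Z_0\rangle=\langle f,Z_0\rangle$, which determines $g_0$. Its components of degree $\ell\ge2$ then determine $g_\perp$, because $1-\frac2{\ell(\ell+1)}\ge\frac23$. Its components along $1$ and $Z_1$ finally determine $a$ and $b$. Each step is bounded.
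\end{proof}

\section{The Nonlinear Problem: Existence of the Spot}\label{s:fixed}

\subsection{Fixed point argument}

\begin{lemma}\label{fixed}
For $|s|\le r$ and small $\delta>0$, equation \eqref{eq} has a solution $v\in\cH_1^\perp\times\R^2$ that depends continuously on $(s,\delta)$. It satisfies $\|v\|\lesssim\eta$ and
\begin{equation}\label{point}
|\log(\rho/\rho_0)|\lesssim\delta|y|+\delta|\log\delta|^{3/2}\qquad\text{on }D_{s,\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{eq} as
\[
Lv=\cN(v):=\chi e^{\psi_v+\cE[g]}-1-\psi_v .
\]
Lemma \ref{error} and the bound $1-\chi\lesssim\beta$ give $|\chi e^{\cE[g]}-1|\lesssim\beta$ for $\|g\|\le1$. In particular $\|\cN(0)\|\lesssim\eta$.

By \eqref{K}, $|\psi_v|\lesssim\|v\|\log(2+|y|)$. So $e^{|\psi_v|}\le(2+|y|)^{1/8}$ on a small ball $\|v\|\le\sigma$. For $v,\tilde v$ in this ball and fixed $y$, the mean value theorem gives
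\[
\cN(v)-\cN(\tilde v)=(\chi e^{\psi+\cE}-1)\psi_{v-\tilde v}+\chi e^{\psi+\cE}\big(\cE[g]-\cE[\tilde g]\big),
\]
where $\psi+\cE$ is evaluated at an intermediate point. Since $\beta\lesssim\delta^{1/2}(2+|y|)^{1/2}$, we obtain
\begin{align*}
|\cN(v)-\cN(\tilde v)|&\lesssim(\sigma+\beta)(2+|y|)^{1/8}\log^2(2+|y|)\,\|v-\tilde v\|\\
&\lesssim(\sigma+\delta^{1/2})(2+|y|)^{3/4}\|v-\tilde v\| .
\end{align*}
The function $(2+|y|)^{3/4}$ belongs to $\cH$. Hence, for a fixed small $\sigma$ and all small $\delta$, the map $L^{-1}\cN$ is a $\frac12$-contraction of the ball into itself. Its fixed point satisfies $\|v\|\le2\|L^{-1}\cN(0)\|\lesssim\eta$. Inserting this bound in \eqref{eq} gives \eqref{point}.

It remains to prove continuity. For fixed $v$, the function $z'\mapsto((1+g)\rho_0)((z'-s)/\delta)$ depends continuously on $(s,\delta)$ in $L^2(D)$. By Lemma \ref{green}, $\cN(v)(y)$ is then continuous in $(s,\delta)$ whenever $y\notin\pd D_{s,\delta}$. By dominated convergence, $\cN(v)$ is continuous in $\cH$. Since the contraction is uniform, the fixed point is continuous too.
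\end{proof}

\subsection{The location of the spot}

\begin{lemma}\label{reduced}
As $\delta\to0$, we have $b=-3\pi\delta\big(\frac d{ds}R(\Phi(s))+o(1)\big)$, uniformly for $|s|\le r$.
\end{lemma}

\begin{proof}
Let $B=B^+_{r/\delta}$. By \eqref{point}, $\rho\lesssim\rho_0$. So the part of $n$ that corresponds to $y\notin B$ is $O(\delta^2)$, and it contributes $O(\delta^2)$ to $c$ in $C^1(\overline\Om)$. Differentiate \eqref{almost} in $y_1$ and use \eqref{ansatz} and \eqref{c}. For $y\in B$ this gives
\[
\frac{\pd_1\rho}\rho=b\,\pd_1Z_1+\delta\,\pd_1j(z)+\int_B\big(\pd_{y_1}N(y,y')+\delta\,\pd_{z_1}h(z,z')\big)\rho(y')\,dy'+O(\delta^3).
\]
Multiply by $\rho$ and integrate over $B$. The left side becomes an integral over the semicircle, which is $O(\delta^3)$. The term with $N$ vanishes, because the locally integrable kernel
\[
\pd_{y_1}N(y,y')=-\frac{y_1-y_1'}{2\pi}\Big(\frac1{|y-y'|^2}+\frac1{|y-\overline{y'}|^2}\Big)
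\]
is antisymmetric. In the other terms, $\|\rho-\rho_0\|_{L^1}\lesssim\|g\|\to0$, and $\pd_1Z_1$, $\pd_1j$, $\pd_{z_1}h$ are bounded and uniformly continuous. Hence
\[
b\Big(\int_{\R^2_+}\rho_0\,\pd_1Z_1+o(1)\Big)+\delta\Big(4\pi\,\pd_1j(s)+16\pi^2\pd_{z_1}h(s,s)+o(1)\Big)=0 .
\]
Since $\pd_1\rho_0=-2Z_1\rho_0$, the integral equals $2\|Z_1\|^2=8\pi/3$. By \eqref{robin} and the symmetry of $h$, the second bracket is $8\pi^2\frac d{ds}R(\Phi(s))+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spot}]
Define $\mu(s)>0$ by $\log8\mu(s)^2=4\pi R(\Phi(s))$, and take $\delta=\mu(s)\e/|\Phi'(s)|$. For fixed small $\e$, the number $b$ is then a continuous function of $s$. By nondegeneracy, $\frac d{ds}R(\Phi(s))$ changes sign at $s=0$. Lemma \ref{reduced} and the intermediate value theorem give points $s=s_\e\to0$ at which $b=0$. Put $\xi_\e=\Phi(s_\e)$, and define $(n_\e,c_\e)$ by \eqref{ansatz}. By \eqref{almost}, $c_\e$ is a bounded solution of \eqref{scalar}, hence smooth. So \eqref{lift} is a steady state for every $\e_0$.

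Let $x=\Phi(z)$. The ratios
\[
\frac{|\Phi'(z)|}{|\Phi'(s)|}\qquad\text{and}\qquad\frac{|x-\xi_\e|}{|\Phi'(s)|\,|z-s|}
\]
are both $e^{O(|x-\xi_\e|)}$. Therefore \eqref{ansatz} reads
\[
n_\e(x)=\frac{8\delta^2}{|\Phi'(z)|^2(\delta^2+|z-s|^2)^2}\,\frac\rho{\rho_0}=\frac{8\mu^2\e^2}{(\mu^2\e^2+|x-\xi_\e|^2)^2}\,\frac\rho{\rho_0}\,e^{O(|x-\xi_\e|)} ,
\]
and \eqref{mainn} follows from \eqref{point}.

By \eqref{mainn}, the remainder $\phi=n_\e-\e^{-2}W$ satisfies $\|\phi\|_{4/3}\lesssim\e^{1/2}|\log\e|^{3/2}$. Since $-\Delta_x\Gamma=\e^{-2}W$, equation \eqref{He} gives
\[
c_\e-(\Gamma-4\log\e+H^\e)=(1-\Delta)^{-1}\phi .
\]
The right side tends to $0$ in $W^{2,4/3}(\Om)\subset C^0(\overline\Om)$, which proves \eqref{mainc}.

Finally, $m=4\pi+O(\eta)$ and $a=O(\eta)$. So \eqref{almost} and \eqref{robin} give
\[
\log\lambda=\log(8\mu^2\e^2)-4\pi R(\xi_\e)+o(1)=\log\e^2+o(1).\qedhere
\]
\end{proof}

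\begin{remark}\label{sharp}
If $\kappa(\xi_0)\ne0$, no family of positive steady states satisfies $n=\e^{-2}W+o(1)$ uniformly in $\Om$. Suppose that one does. Work in the variable $y=(x-\xi_\e)/\e$, with $|y|\le2$. Then $w=\log(\e^2n/W)$ is $o(\e^2)$. By Lemma \ref{energy}, $w$ differs from $c-\Gamma$ by a constant. Since $\|c\|_\infty\lesssim\|n\|_{4/3}\lesssim\e^{-1/2}$, we get $\Delta_yw=\e^2(c-n)+W=o(\e)$. On the boundary,
\[
\pd_{\bn}w=\frac{4y\cdot\bn}{\mu^2+|y|^2}=\frac{2\e\kappa(\xi_0)|y|^2}{\mu^2+|y|^2}+o(\e).
\]
Green's identity for $w$ and a fixed cutoff function now gives $\kappa(\xi_0)=0$.
\end{remark}

\appendix
\section{Local Existence and Regularity}\label{s:local}

\begin{proof}[Proof of Lemma \ref{local}]
\emph{Existence and uniqueness.} For $\frac12<\vartheta<2$ consider the map
\begin{equation}\label{map}
U\mapsto E(\vartheta t)U_0+\vartheta\int_0^tE(\vartheta(t-s))\mathcal BF(U(s))\,ds .
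\end{equation}
The map $F$ is Lipschitz on bounded sets. By \eqref{smooth}, \eqref{map} is therefore a contraction on a ball of $C([0,T_0];X)$, uniformly in $\vartheta$. Here $T_0\le1$ depends only on a bound for $\|U_0\|_X$. Taking $\vartheta=1$ and restarting gives the unique maximal solution and the continuation criterion. As $t\to0$, the integral is $O(t^{1/6})$ in $L^\infty$, and $E(t)U_0\to U_0$ in $C^0\times W^{1,4}\times D(A)$. So the initial data are attained uniformly.

\emph{Regularity in time.} We use the parameter trick of \cite{An}. By analyticity, each $t^k\pd_t^kE(t)$ satisfies the first two bounds in \eqref{smooth}. Hence \eqref{map} is smooth in $(\vartheta,U)$, and its fixed point is smooth in $\vartheta$. This fixed point is $t\mapsto U(\vartheta t)$. Restarting as before, we conclude that $U\in C^\infty((0,T);X)$.

\emph{Regularity in space.} At each time, the equations
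\[
(1-\Delta)c=n-\iota c_t,\qquad(1-\Delta)n=n-n_t-\dv\big(n(\uu+\nb c)\big),\qquad A\uu=\mathbb P\big(\e_0n\nb c-\dv(\uu\otimes\uu)-\uu_t\big)
\]
hold weakly, with their natural boundary conditions. Each membership below holds smoothly in $t\in(0,T)$. The first two equations give $c\in H^2$ and $n\in H^1$. So $n,\nb c,\uu\in H^1$, and their pairwise products lie in $W^{1,4/3}$. The flux $n(\uu+\nb c)$ is tangent to $\pd\Om$, so $n$ solves a homogeneous Neumann problem. Scalar elliptic regularity and Lemma \ref{stokes} give $n,\nb c,\uu\in W^{2,4/3}$. For $k\ge2$ the space $W^{k,4/3}$ is an algebra, and the same step leads from $W^{k,4/3}$ to $W^{k+1,4/3}$. Thus $U$ is smooth. Lemma \ref{stokes} supplies the slip condition and a pressure, which is smooth once normalized to have mean zero.

\emph{Positivity.} Test the first equation of \eqref{sys} with $n_-=\min(n,0)$. By the inequalities of Ladyzhenskaya and Young,
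\[
\frac12\frac d{dt}\|n_-\|_2^2+\|\nb n_-\|_2^2\le\Lambda\|n_-\|_4\|\nb n_-\|_2\le\|\nb n_-\|_2^2+C\Lambda^4\|n_-\|_2^2 .
\]
Gronwall's inequality gives $n\ge0$, and then $c\ge0$ by the maximum principle. The mass $M>0$ is conserved, so the strong maximum principle and Hopf's lemma give $n>0$ on $\overline\Om\times(0,T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH} M.~Ahmedou, T.~Bartsch and Z.~Hu, \emph{Blow-up solutions for the steady state of the Keller--Segel system on Riemann surfaces}, arXiv:2409.00519.

\bibitem{Am} H.~Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, 1993, 9--126.

\bibitem{An} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BDP} A.~Blanchet, J.~Dolbeault and B.~Perthame, \emph{Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions}, Electron. J. Differential Equations 2006, No.~44.

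\bibitem{CY} S.-Y.~A.~Chang and P.~C.~Yang, \emph{Conformal deformation of metrics on $S^2$}, J. Differential Geom. 27 (1988), 259--296.

\bibitem{CMR} T.~Clopeau, A.~Mikeli\'c and R.~Robert, \emph{On the vanishing viscosity limit for the 2D incompressible Navier--Stokes equations with the friction type boundary conditions}, Nonlinearity 11 (1998), 1625--1636.

\bibitem{CI} P.~Constantin and M.~Ignatova, \emph{On the Nernst--Planck--Navier--Stokes system}, Arch. Ration. Mech. Anal. 232 (2019), 1379--1428.

\bibitem{dPW} M.~del Pino and J.~Wei, \emph{Collapsing steady states of the Keller--Segel system}, Nonlinearity 19 (2006), 661--684.

\bibitem{DWZ} L.~Du, Y.~Wang and Y.~Zhang, \emph{On the optimal mass threshold for the two-dimensional Keller--Segel system coupled to the Navier--Stokes equations}, arXiv:2611.09160.

\bibitem{FJR} E.~B.~Fabes, B.~F.~Jones and N.~M.~Rivi\`ere, \emph{The initial value problem for the Navier--Stokes equations with data in $L^p$}, Arch. Rational Mech. Anal. 45 (1972), 222--240.

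\bibitem{GH} Y.~Gong and S.~He, \emph{On the $8\pi$-critical mass threshold of a Patlak--Keller--Segel--Navier--Stokes system}, SIAM J. Math. Anal. 53 (2021), no.~3; arXiv:2003.12174.

\bibitem{KLW} F.~Kong, C.-C.~Lai and J.~Wei, \emph{Global existence and aggregation of chemotaxis-fluid systems in dimension two}, arXiv:2307.08295.

\bibitem{LWZ} C.-C.~Lai, J.~Wei and Y.~Zhou, \emph{Global existence of free-energy solutions to the 2D Patlak--Keller--Segel--Navier--Stokes system with critical and subcritical mass}, Indiana Univ. Math. J. 72 (2023), no.~1; arXiv:2101.08306.

\bibitem{NSY} T.~Nagai, T.~Senba and K.~Yoshida, \emph{Application of the Trudinger--Moser inequality to a parabolic system of chemotaxis}, Funkcial. Ekvac. 40 (1997), 411--433.

\bibitem{Po} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{SS} T.~Senba and T.~Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations 6 (2001), 21--50.

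\bibitem{WWZ} W.~Wang, D.~Wei and Z.~Zhang, \emph{Critical mass threshold for the 2D Patlak--Keller--Segel--Navier--Stokes system}, arXiv:2606.02070.

\bibitem{We} V.~H.~Weston, \emph{On the asymptotic solution of a partial differential equation with an exponential nonlinearity}, SIAM J. Math. Anal. 9 (1978), 1030--1053.

\bibitem{Wi} M.~Winkler, \emph{Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations 248 (2010), 2889--2905.

\bibitem{Zh} P.~Zheng, \emph{A note on the global existence in a fully parabolic Patlak--Keller--Segel--Navier--Stokes system}, Commun. Math. Anal. Appl. 4 (2025), 179--201.

\end{thebibliography}

\end{document}
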